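\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\dA}{\dim_{\rm A}}
\newcommand{\dM}{\overline{\dim}_{\rm M}}
\newcommand{\Res}{{\rm Res}}

\begin{document}
\baselineskip 16pt

\title{Resonance of compact sets with central Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{sums of Cantor sets, resonance, self-similar sets, Assouad dimension, local entropy averages}
\thanks{2020 \textit{Mathematics Subject Classification}: 28A80, 28A78}

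\begin{abstract}
Let $C_a$ be the central Cantor set with ratio $a$, and let $K\subset\R$ be a compact set of Hausdorff dimension at most $1/2$. Peres and Shmerkin asked whether $K$ can resonate with $C_a$ for a set of ratios $a$ of positive dimension. We show that it cannot if the Assouad dimension of $K$ is at most $1/2$, and in particular if $K$ is Ahlfors regular. For a general compact set the question remains open; there we prove that, outside a zero-dimensional set of ratios, the codimension of $K+sC_a$ is at most the product of the codimensions of $K$ and $C_a$, for every $s\ne0$. We also obtain positive Lebesgue measure for sums with Ahlfors regular sets outside a zero-dimensional set of ratios, and a version for the upper Minkowski dimension with only countably many exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Arithmetic sums of Cantor sets arise in Diophantine approximation, in smooth dynamics and in the theory of projections. If $K\subset\R$ is compact and $F\subset\R$ is self-similar, then
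\begin{equation}\label{eqUpper}
\dH(K+F)\leq\min\{1,\ \dH K+\dH F\},
\end{equation}
where $\dH$ is the Hausdorff dimension. Equality is expected unless $K$ imitates the scaling pattern of $F$. This paper is about how many different patterns a single set can imitate, when nothing is assumed about the way in which that set is generated.

Let us fix some terminology. A {\em homogeneous self-similar set with ratio} $a\in(0,1)$ is a set of the form
\[
F=\Big\{\sum_{m=0}^{\infty}\omega_ma^m:\ \omega_m\in T\text{ for all }m\Big\},
\]
where the {\em digit set} $T\subset\R$ is finite and has at least two elements. We call $F$ {\em strongly separated} if the sets $aF+t$ $(t\in T)$ are pairwise disjoint; this is not assumed in our theorems. For $0<a<1/2$, the digit set $\{0,1-a\}$ gives the {\em central Cantor set} $C_a$, whose dimension is $\log2/\log(1/a)$.

Write $N_r(K)$ for the least number of closed intervals of length $r$ that cover $K$, and $\dM K$ for the upper Minkowski dimension. The {\em Assouad dimension} $\dA K$ is the infimum of those $A>0$ for which there is a constant $C$ with
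\[
N_r(K\cap I)\leq C(|I|/r)^A\qquad\text{for all intervals }I\text{ and all }0<r\leq|I|.
\]
One always has $\dH K\leq\dM K\leq\dA K\leq1$. The three dimensions agree if $K$ is {\em Ahlfors regular}, that is, if $K$ carries a measure $\mu$ such that $\mu(B(x,r))$ is comparable to a fixed power of $r$, uniformly in $x\in K$ and $0<r<1$. See \cite{Falconer,Fraser} for background.

Extending work of Solomyak \cite{Solomyak}, Peres and Solomyak \cite{PeresSolomyak} proved that for every compact $K$ and Lebesgue almost every $a\in(0,1/2)$, equality holds in \eqref{eqUpper} for $F=C_a$, and $K+C_a$ has positive Lebesgue measure if $\dH K+\dH C_a>1$. Peres and Schlag \cite{PeresSchlag} gave upper bounds for the dimension of the exceptional set, but these bounds are positive. When $K=C_b$ is itself a central Cantor set, Peres and Shmerkin \cite{PeresShmerkin} showed that equality holds in \eqref{eqUpper} whenever $\log a/\log b\notin\Q$, so that there are only countably many exceptions.

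In the last section of \cite{PeresShmerkin}, two compact sets $K,K'$ of Hausdorff dimension at most $1/2$ are called {\em geometrically resonant} if
\[
\dH(K+sK')<\dH K+\dH K'\qquad\text{for some }s>0.
\]
Let $\Res(K)$ be the set of $a\in(0,1/4]$ for which $K$ and $C_a$ are geometrically resonant. Peres and Shmerkin constructed a set $K$ for which $\Res(K)$ is uncountable, and they asked whether $\Res(K)$ can have positive dimension. Note that $s$ may depend on $a$ here, whereas the results of \cite{PeresSolomyak,PeresSchlag} concern one fixed value of $s$.

We answer this question in the negative when $\dA K\leq1/2$. The answer comes from the following inequality, which applies to compact sets in general.

\begin{thm}\label{thmMain}
Let $K\subset\R$ be a compact set with $\dA K>0$. There is a set $E\subset(0,1)$ with $\dH E=0$ that has the following property. Let $F$ be a homogeneous self-similar set with ratio $a\notin E$, and let $g:\R^2\to\R$ be a $C^1$ function neither of whose partial derivatives vanishes anywhere on $K\times F$. Then
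\begin{equation}\label{eqMain}
\dH g(K\times F)\geq\dH F+\min\Big\{1,\frac{1-\dH F}{\dA K}\Big\}\dH K.
\end{equation}
\end{thm}

The exceptional set depends on $K$ alone. It serves for all digit sets and all maps $g$ at once, and in particular for all the maps $g(x,y)=x+sy$ with $s\neq0$.

\begin{cor}\label{corRes}
Let $K\subset\R$ be a non-empty compact set. For all $a\in(0,1/2)$ outside a set of Hausdorff dimension zero, the following hold for every $s\neq0$.
\begin{enumerate}
\item[{\rm(i)}] If $\dA K+\dH C_a\leq1$, or if $\dA K=\dH K$, then
\[
\dH(K+sC_a)=\min\{1,\ \dH K+\dH C_a\}.
\]
\item[{\rm(ii)}] In all cases,
\[
1-\dH(K+sC_a)\leq(1-\dH K)(1-\dH C_a).
\]
\end{enumerate}
In particular, $\dH\Res(K)=0$ whenever $\dA K\leq1/2$.
\end{cor}

\begin{rem}\label{remScope}
{\rm (i)} We do not settle the question of Peres and Shmerkin for sets with $\dH K\leq1/2<\dA K$. For these sets Corollary~\ref{corRes} gives equality only for ratios with $\dH C_a\leq1-\dA K$. For the other ratios it says that, outside a zero-dimensional set, the dimension can drop by at most $\dH K\cdot\dH C_a$. Our argument counts entropy scale by scale, so it loses the contribution of $C_a$ at scales where $K$ looks like an interval.

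{\rm (ii)} Part {\rm(ii)} also needs an exceptional set. If $K=C_a$ and $d=\dH C_a<2-\log_23$, then $\dH(C_a+C_a)=d\log_23<2d-d^2$.
\end{rem}

For Ahlfors regular sets we can also treat the second half of the theorem of Peres and Solomyak.

\begin{thm}\label{thmMeasure}
Let $K\subset\R$ be a compact set with $\dH K=\dA K>0$. There is a set $E\subset(0,1)$ with $\dH E=0$ such that $K+F$ has positive Lebesgue measure for every homogeneous self-similar set $F$ with ratio $a\notin E$ and $\dH K+\dH F>1$.
\end{thm}

If the Hausdorff dimension is replaced by the upper Minkowski dimension, the exceptional set becomes countable.

\begin{thm}\label{thmMink}
Let $K\subset\R$ be a compact set with $\dA K>0$. There is a countable set $E\subset(0,1)$ such that
\[
\dM(K+F)\geq\dH F+\min\Big\{1,\frac{1-\dH F}{\dA K}\Big\}\dM K
\]
for every homogeneous self-similar set $F$ with ratio $a\notin E$. In particular, if $\dA K\leq1/2$, then for all but countably many $a\in(0,1/4]$ we have $\dM(K+sC_a)=\dM K+\dH C_a$ for every $s\neq0$.
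\end{thm}

No such improvement is possible in Corollary~\ref{corRes}, where the exceptional set need not even have packing dimension zero. The example below is a variant of the construction of Peres and Shmerkin mentioned above.

\begin{prop}\label{propExample}
There is a compact set $K\subset\R$ with $\dA K\leq1/2$ such that $\Res(K)$ contains a residual subset of $[1/5,1/4]$. In particular, $\Res(K)$ has packing dimension $1$.
\end{prop}

We mention some further related work. Hochman and Shmerkin \cite{HS12} proved equality in \eqref{eqUpper} for several classes of dynamically defined sets. In \cite{HS15} they linked resonance to the pure point spectrum of the scenery flow, for measures whose sceneries equidistribute. That spectrum is countable. The sets considered here need not have any limiting scenery, and Proposition~\ref{propExample} shows that this changes the picture. Orponen \cite{Orponen} and Wu \cite{Wu} obtained projection theorems with very few exceptions for regular planar sets and measures. Their exceptional sets consist of slopes, while ours consist of ratios and work for every slope. For sums of Ahlfors regular sets with non-linear self-conformal sets, see Algom, Rodriguez Hertz and Wang \cite{ARW} and the work of Py\"or\"al\"a discussed there. Inequalities of the shape of Corollary~\ref{corRes}(ii) are known for the Minkowski dimension of sums with certain special missing-digit sets; see \cite{Oberlin} and the references in it.

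Here is an outline of the proof of Theorem~\ref{thmMain}. We use the local entropy averages of \cite{HS12}. Magnify $K\times F$ by the factor $2^{kL}$ around a typical point. One then sees a piece of $K$, together with a copy of $F$ whose size is governed by the $k$-th iterate of a circle rotation that depends on $a$. On average over this size, a Marstrand-type estimate gives the required entropy. This combination of Marstrand's theorem with a rotation goes back to \cite{PeresShmerkin}, where the piece of $K$ is the same at every step. In our setting it varies arbitrarily with $k$, so it might be correlated with the rotation. The additional step is to show that a bounded sequence can correlate only with a zero-dimensional set of rotations; see Lemma~\ref{lemSieve}. Sets of frequencies of this kind were studied, for a single bounded function, by Eggleston \cite{Eggleston} and Kahane \cite{Kahane61}. Theorem~\ref{thmMeasure} is deduced from Theorem~\ref{thmMain} by the convolution argument of Shmerkin \cite{Shmerkin14}.

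Section~\ref{S2} contains the entropy estimates. We prove Theorem~\ref{thmMain} and Corollary~\ref{corRes} in Section~\ref{S3}, and the remaining results in Section~\ref{S4}.

\section{Entropy of sums with a self-similar measure: Preliminary lemmas}\label{S2}

The two results of this section that are used later are Lemma~\ref{lemOneScale}, which bounds the entropy at a single scale, and Lemma~\ref{lemLEA}, which adds up the scales.

Logarithms are to base $2$ from now on. We write $e(t)=e^{2\pi it}$ and $\T=\R/\Z$, and $\{t\}$ is the fractional part of $t$. Let $D_n(x)$ be the half-open dyadic interval of length $2^{-n}$ that contains $x$. For a bounded real random variable $V$ with law $\eta$, put $H_n(\eta)=H_n(V)=H(\lfloor2^nV\rfloor)$, where $H$ is the Shannon entropy. If each value of a discrete random variable $U$ is compatible with at most $M$ values of $V$, then $H(V)\leq H(U)+\log M$. In particular,
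\begin{equation}\label{eqClose}
|U-V|\leq c\,2^{-n}\quad\Longrightarrow\quad|H_n(U)-H_n(V)|\leq\log(2c+3).
\end{equation}

Let $\mu$ be a probability measure on $[0,1)$ and let $X$ have law $\mu$. When $\mu(D_n(x))>0$, we denote by $\mu^{x,n}$ the law of $\{2^nX\}$ given $X\in D_n(x)$. For $L\in\N$, let $P_L$ be the simplex of probability vectors with $2^L$ entries. For a probability measure $\eta$ on $[0,1)$, let $p_L(\eta)\in P_L$ list the masses of the dyadic intervals of length $2^{-L}$. By a {\em monomial} we mean a function on $P_L$ that is a finite, possibly empty, product of coordinates. There are countably many monomials, and they take values in $[0,1]$.

In this section $a\in(0,1)$ and a digit set $T$ are fixed. Let $\omega_0,\omega_1,\ldots$ be independent and uniformly distributed on $T$, and put
\[
Y=\sum_{m=0}^\infty\omega_ma^m,\qquad\theta=\frac1{\log(1/a)},\qquad R=1+\frac{\max_{t\in T}|t|}{1-a}.
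\]
Let $\nu$ be the law of $Y$, and for $t\in[0,1]$ let $\nu_t$ be the law of $a^tY$. We assume that for some $d\in[0,1]$ and $C_0\geq1$,
\begin{equation}\label{eqFrostNu}
\nu(B(y,r))\leq C_0r^d\qquad\text{for all }y\in\R\text{ and }r>0.
\end{equation}
Given $\mu$ and $L$, define
\[
t_k=\{-kL\theta\},\qquad h_k(x)=H_L\big(\mu^{x,kL}*\nu_{t_k}\big)\qquad(k\geq0).
\]

\begin{lem}\label{lemOneScale}
Let $K\subset[0,1)$ be compact, let $A>\dA K$, and put $\lambda=\min\{1,(1-d)/A\}$. There is a constant $C$ such that for every $L\in\N$ there is a function $\Phi_L:P_L\times\T\to\R$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] $\Phi_L(p,t)$ is a finite linear combination of functions $\phi(p)e(lt)$, where $\phi$ is a monomial and $l\in\Z\setminus\{0\}$.
\item[{\rm(ii)}] For every probability measure $\mu$ on $K$, every $k\geq0$ and $\mu$-almost every $x$,
\[
h_k(x)\geq dL+\lambda H_L(\mu^{x,kL})+\Phi_L\big(p_L(\mu^{x,kL}),-kL\theta\big)-C\log(L+1).
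\]
\end{enumerate}
\end{lem}

The proof rests on two lemmas. The first is an entropy form of the energy argument for Marstrand's projection theorem. Put $r_i=(2R+1)2^{-i}$.

\begin{lem}\label{lemMarstrand}
Let $A>0$, $C_1\geq1$ and $L\in\N$, and put $\lambda=\min\{1,(1-d)/A\}$. Let $\eta$ be a probability measure on $[0,1)$. Suppose that for $0\leq i\leq L$, every closed ball of radius $r_i$ meets at most $C_12^{A(L-i)}$ dyadic intervals of length $2^{-L}$ that have positive $\eta$-mass. Then
\[
\int_0^1H_L(\eta*\nu_t)\,dt\geq dL+\lambda H_L(\eta)-2\log(L+1)-C,
\]
where $C$ depends only on $a$, $R$, $C_0$ and $C_1$.
\end{lem}

\begin{proof}
Let $\rho=\eta\times\nu$ and $\pi_t(x,y)=x+a^ty$, and give $\R^2$ the maximum norm. For $w=(u,v)\neq0$ and $\delta>0$ we have
\begin{equation}\label{eqTransv}
\big|\{t\in[0,1]:|\pi_t(w)|\leq\delta\}\big|\leq C\min\{1,\delta/\|w\|\}.
\end{equation}
Indeed, if $|v|\geq|u|/2$, then $t\mapsto\pi_t(w)$ is monotone and its derivative has modulus at least $a\ln(1/a)\|w\|/2$. Otherwise $|\pi_t(w)|\geq\|w\|/2$ for all $t$, and the set is empty unless $\|w\|\leq2\delta$.

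For $z\in\R^2$ put
\[
G(z)=\int_0^1\rho\{z':|\pi_t(z'-z)|\leq2^{-L}\}\,dt.
\]
The $\eta*\nu_t$-mass of $D_L(\pi_tz)$ is at most the integrand. So by Fubini's theorem and Jensen's inequality,
\begin{equation}\label{eqJensen}
\int_0^1H_L(\eta*\nu_t)\,dt\geq-\int\log G\,d\rho.
\end{equation}
The support of $\rho$ has diameter at most $r_0$. Let $z=(x,y)$ be a point of this support, and split the range of $z'$ according to the largest $i\leq L$ with $\|z'-z\|\leq r_i$. By \eqref{eqTransv} and \eqref{eqFrostNu},
\begin{align*}
G(z)&\leq C\sum_{i=0}^L2^{i-L}\eta(B(x,r_i))\,\nu(B(y,r_i))\\
&\leq C\,2^{-dL}\sum_{i=0}^L2^{-(1-d)(L-i)}\eta(B(x,r_i)).
\end{align*}
For $\eta$-almost every $x$ we may define
\[
S(x)=\sum_{i=0}^L2^{-A(L-i)}\frac{\eta(B(x,r_i))}{\eta(D_L(x))}.
\]
Since $\lambda A\leq1-d$ and $\lambda\leq1$,
\[
2^{-(1-d)(L-i)}\eta(B(x,r_i))\leq\Big(2^{-A(L-i)}\eta(B(x,r_i))\Big)^\lambda\leq\big(\eta(D_L(x))S(x)\big)^\lambda.
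\]
Therefore
\begin{equation}\label{eqG}
G(z)\leq C(L+1)2^{-dL}\big(\eta(D_L(x))S(x)\big)^\lambda.
\end{equation}
By Fubini's theorem and the hypothesis on $\eta$,
\[
\int\frac{\eta(B(x,r_i))}{\eta(D_L(x))}\,d\eta(x)=\int\!\!\int_{B(x',r_i)}\frac{d\eta(x)}{\eta(D_L(x))}\,d\eta(x')\leq C_12^{A(L-i)}.
\]
Thus $\int S\,d\eta\leq C_1(L+1)$, and so $\int\log S\,d\eta\leq\log(C_1(L+1))$. The lemma follows from this, \eqref{eqJensen} and \eqref{eqG}, because $-\int\log\eta(D_L(x))\,d\eta(x)=H_L(\eta)$.
\end{proof}

The second lemma separates the variables $\eta$ and $t$, up to an error that does not grow with $L$.

\begin{lem}\label{lemApprox}
There is a constant $C$, depending only on $a$ and $T$, with the following property. For every $L\in\N$ there is a real-valued finite linear combination $\Phi$ of functions $\phi(p)e(lt)$, with $\phi$ a monomial and $l\in\Z$, such that
\[
|H_L(\eta*\nu_t)-\Phi(p_L(\eta),t)|\leq C
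\]
for all probability measures $\eta$ on $[0,1)$ and all $t\in[0,1]$.
\end{lem}

\begin{proof}
For $p\in P_L$, let $\eta_p$ be the measure that puts the entries of $p$ at the left endpoints of the corresponding dyadic intervals, and let $\Psi(p,t)=H_L(\eta_p*\nu_t)$. For fixed $t$ this is a continuous function of $p$. Since $|a^t-a^{t'}|\leq\ln(1/a)|t-t'|$, it follows from \eqref{eqClose} that
\begin{equation}\label{eqGrid}
|H_L(\eta*\nu_t)-\Psi(p_L(\eta),t')|\leq C\qquad\text{if }t,t'\in[0,1]\text{ and }|t-t'|\leq2^{-L}.
\end{equation}
Moreover, $\nu_0$ is the convolution of $\nu_1$ with the uniform measure on $T$. Hence
\begin{equation}\label{eqPeriodic}
|\Psi(p,0)-\Psi(p,1)|\leq\log(2\#T).
\end{equation}
Let $\Phi_0(p,\cdot)$ be the piecewise linear function on $\T$ that takes the value $\Psi(p,i2^{-L})$ at $i2^{-L}$ for $0\leq i<2^L$. Then $\Phi_0$ is continuous on $P_L\times\T$. By \eqref{eqGrid} and \eqref{eqPeriodic}, $\Phi_0(p_L(\eta),t)$ differs from $H_L(\eta*\nu_t)$ by a bounded amount. The Stone--Weierstrass theorem now gives a function $\Phi$ of the required form with $|\Phi-\Phi_0|\leq1$.
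\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemOneScale}]
Take $\Phi$ from Lemma~\ref{lemApprox} and put
\[
\Phi_L(p,t)=\Phi(p,t)-\int_0^1\Phi(p,u)\,du.
\]
Then (i) holds. Let $\eta=\mu^{x,kL}$. Two applications of Lemma~\ref{lemApprox} give
\[
h_k(x)\geq\int_0^1H_L(\eta*\nu_t)\,dt+\Phi_L(p_L(\eta),t_k)-2C.
\]
Consider the dyadic intervals of length $2^{-L}$ that have positive $\eta$-mass and meet a given ball of radius $r_i$, where $0\leq i\leq L$. They correspond to dyadic intervals of length $2^{-(k+1)L}$, each of which contains a point of $K\cap I$, for one interval $I$ of length $(4R+4)2^{-i-kL}$. As $A>\dA K$, their number is at most $C_12^{A(L-i)}$, where $C_1$ depends only on $K$, $A$ and $R$. So Lemma~\ref{lemMarstrand} applies to $\eta$, and (ii) follows.
\end{proof}

The next lemma is a form of the local entropy averages inequality of Hochman and Shmerkin \cite{HS12}. We give a direct proof, since we magnify one coordinate dyadically and the other along the digits $\omega_m$.

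\begin{lem}\label{lemLEA}
Let $L\in\N$ and let $\psi:\R^2\to\R$ be $2^{-L}$-Lipschitz for the maximum norm. Let $\mu$ be a probability measure on $[0,1)$, let $X$ have law $\mu$ and be independent of $(\omega_m)$, and put $Z=X+Y+\psi(X,Y)$. Set $M=12R$.
\begin{enumerate}
\item[{\rm(i)}] For every $n\in\N$,
\[
H_{nL}(Z)\geq\sum_{k=0}^{n-1}\int h_k\,d\mu-2n\log M.
\]
\item[{\rm(ii)}] Suppose that $\liminf_{n\to\infty}\frac1n\sum_{k<n}h_k(x)\geq\beta$ for $\mu$-almost every $x$. Then every Borel set $B$ with $\PP(Z\in B)>0$ satisfies
\[
\dH B\geq(\beta-2\log M-1)/L.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $m_k=\lceil kL\theta\rceil$. Since $a^\theta=1/2$, we have $2^{kL}a^{m_k}=a^{t_k}$. Let $\mathcal F_k$ be the finite $\sigma$-algebra generated by $D_{kL}(X)$ and $\omega_0,\ldots,\omega_{m_k-1}$. Define the $\mathcal F_k$-measurable random variables
\begin{gather*}
X_k=2^{-kL}\lfloor2^{kL}X\rfloor,\qquad Y_k=\sum_{m<m_k}\omega_ma^m,\\
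Z_k=X_k+Y_k+\psi(X_k,Y_k),\qquad W_k=\lfloor2^{kL}Z_k\rfloor.
\end{gather*}
Put $V_k=2^{kL}(X-X_k+Y-Y_k)$. Then $|V_k|\leq2R$, and the law of $V_k$ given $\mathcal F_k$ is $\mu^{X,kL}*\nu_{t_k}$. By the Lipschitz condition,
\[
|2^{kL}(Z-Z_k)-V_k|\leq R\,2^{-L}.
\]
It follows that
\begin{gather}
|W_k-2^{kL}Z|\leq4R,\label{eqWZ}\\
|W_{k+1}-2^{(k+1)L}Z_k-2^LV_k|\leq5R.\label{eqWV}
\end{gather}
We draw two conclusions from these bounds.

First, by \eqref{eqWV}, on each atom of $\mathcal F_k$ the variable $W_{k+1}$ takes at most $M2^L$ values, and each of them is compatible with at most $M$ values of $\lfloor2^LV_k\rfloor$. Let $p_k$ be the conditional probability, given $\mathcal F_k$, of the value that $W_{k+1}$ actually takes. Then
\begin{equation}\label{eqStep}
\EE(-\log p_k\mid\mathcal F_k)\geq h_k(X)-\log M.
\end{equation}

Second, let $I$ be an interval of length $2^{-nL}$. By \eqref{eqWZ}, there are non-random sets $S_1,\ldots,S_n\subset\Z$, each with at most $M$ elements, such that
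\begin{equation}\label{eqSk}
Z\in I\quad\Longrightarrow\quad W_k\in S_k\ \text{ for }1\leq k\leq n.
\end{equation}

To prove (i), note that the chain rule and \eqref{eqStep} give
\[
H(W_1,\ldots,W_n)\geq\sum_{k<n}H(W_{k+1}\mid\mathcal F_k)\geq\sum_{k<n}\int h_k\,d\mu-n\log M.
\]
On the other hand, $H(W_1,\ldots,W_n)\leq H_{nL}(Z)+n\log M$ by \eqref{eqSk}.

We turn to (ii). The variables $-\log p_k-\EE(-\log p_k\mid\mathcal F_k)$ are martingale differences. They are bounded in $L^2$, because $W_{k+1}$ takes boundedly many values on each atom of $\mathcal F_k$. Hence their averages tend to $0$ almost surely. By \eqref{eqStep} and the hypothesis, the events
\[
\Omega_N=\Big\{\prod_{k<n}p_k\leq2^{-n(\beta-\log M-1)}\text{ for all }n\geq N\Big\}
\]
increase to an event of probability $1$. Let $n\geq N$, and let $I$ and $S_k$ be as in \eqref{eqSk}. We have $\EE\big(\mathbf 1_{\{W_{k+1}\in S_{k+1}\}}/p_k\mid\mathcal F_k\big)\leq M$ for each $k<n$, and therefore
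\begin{align*}
\PP(\Omega_N\cap\{Z\in I\})&\leq2^{-n(\beta-\log M-1)}\,\EE\prod_{k<n}\frac{\mathbf 1_{\{W_{k+1}\in S_{k+1}\}}}{p_k}\\
&\leq|I|^{(\beta-2\log M-1)/L}.
\end{align*}
If $\PP(Z\in B)>0$, then $\PP(\Omega_N\cap\{Z\in B\})>0$ for some $N$, and the mass distribution principle gives the asserted bound.
\end{proof}

\section{Exceptional ratios for the Hausdorff dimension: proof of Theorem~\ref{thmMain}}\label{S3}

In view of Section~\ref{S2}, it remains to show that the term $\Phi_L$ in Lemma~\ref{lemOneScale} averages to zero over $k$. The next lemma does this for all but a zero-dimensional set of frequencies.

\begin{lem}\label{lemSieve}
Let $\mu$ be a probability measure and let $f_0,f_1,\ldots$ be measurable functions with $|f_k|\leq1$. There is a set $\Theta\subset\R$ with $\dH\Theta=0$ such that for every $\vartheta\notin\Theta$,
\[
\lim_{n\to\infty}\frac1n\sum_{k<n}f_k(x)e(k\vartheta)=0\qquad\text{for $\mu$-almost every }x.
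\]
\end{lem}

We derive it from an elementary estimate of large sieve type, which will be used again in Section~\ref{S4}.

\begin{lem}\label{lemArc}
Let $c_0,\ldots,c_{n-1}$ be vectors of norm at most $1$ in a complex Hilbert space, and let
\[
G(\vartheta)=\Big\|\frac1n\sum_{k<n}e(k\vartheta)c_k\Big\|\qquad(\vartheta\in\T).
\]
Then the measure $nG(\vartheta)^2\,d\vartheta$ has total mass at most $1$. If $0<\varepsilon\leq1$ and $G(\vartheta_0)\geq\varepsilon$, then this measure gives mass at least $\varepsilon^3/(4\pi)$ to the arc of length $\varepsilon/(\pi n)$ centred at $\vartheta_0$.
\end{lem}

\begin{proof}
The first claim is Parseval's identity. For the second, observe that $G$ is $\pi n$-Lipschitz, so that $G\geq\varepsilon/2$ on the arc.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemSieve}]
Let $G_n$ be the function of Lemma~\ref{lemArc} for the vectors $f_0,\ldots,f_{n-1}\in L^2(\mu)$. Among the arcs of length $\varepsilon/(\pi n)$ centred at points of $\{G_n\geq\varepsilon\}$, a pairwise disjoint family has at most $4\pi\varepsilon^{-3}$ members. Doubling the arcs of a maximal such family, we cover $\{G_n\geq\varepsilon\}$ by at most $4\pi\varepsilon^{-3}$ arcs of length at most $1/n$.

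Put $n_j=\lceil2^{\sqrt j}\rceil$, and let $\Theta$ be the set of $\vartheta\in\R$ such that $G_{n_j}(\vartheta)\geq1/j$ for infinitely many $j$. Since $\sum_jj^3n_j^{-\tau}<\infty$ for every $\tau>0$, we have $\dH\Theta=0$. If $\vartheta\notin\Theta$, then $\sum_jG_{n_j}(\vartheta)^2<\infty$, so the averages tend to $0$ almost everywhere along the sequence $(n_j)$. As $n_{j+1}/n_j\to1$ and $|f_k|\leq1$, they tend to $0$ along all $n$.
\end{proof}

We also need a standard reduction to the strongly separated case; compare \cite[Section 4]{PeresShmerkin}.

\begin{lem}\label{lemSub}
Let $F$ be a homogeneous self-similar set with ratio $a$, and let $\varepsilon>0$. For some $N\in\N$, the set $F$ contains a strongly separated homogeneous self-similar set $F'$ with ratio $a^N$ and $\dH F'>\dH F-\varepsilon$. The measure $\nu$ associated with $F'$ satisfies \eqref{eqFrostNu} with $d=\dH F'$.
\end{lem}

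\begin{proof}
Let $I$ be the convex hull of $F$. Among the images of $I$ under the $N$-fold compositions of the maps $x\mapsto ax+t$ $(t\in T)$, choose a maximal pairwise disjoint family, say with $M_N$ members. The concentric intervals of three times the length cover $F$, so
\[
\liminf_{N\to\infty}\frac{\log M_N}{N\log(1/a)}\geq\dH F.
\]
The corresponding $M_N$ maps generate a strongly separated set $F'\subset F$. It has dimension $\log M_N/(N\log(1/a))$, and its uniform self-similar measure is Ahlfors regular; see \cite[Chapter 9]{Falconer}. Take $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
After an affine change of the first variable we may assume that $K\subset[0,1)$. By Frostman's lemma there are probability measures $\mu_j$ on $K$ and numbers $\alpha_j\to\dH K$ such that $\mu_j(B(x,r))\leq C_jr^{\alpha_j}$ for all $x$ and $r$. (If $\dH K=0$, take a point mass and $\alpha_j=0$.) For every $j$, every $L$ and every monomial $\phi$ on $P_L$, apply Lemma~\ref{lemSieve} to $\mu_j$ and the functions
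\[
f_k(x)=\phi\big(p_L(\mu_j^{x,kL})\big).
\]
Let $\Theta$ be the union of the countably many sets obtained in this way, and define
\begin{equation}\label{eqE}
E=\Big\{a\in(0,1):\frac{q}{\log(1/a)}\in\Theta\text{ for some }q\in\Q\setminus\{0\}\Big\}.
\end{equation}
Then $\dH E=0$, and $a\notin E$ implies $a^N\notin E$ for all $N\in\N$.

Let $a\notin E$, and let $F$ and $g$ be as in the theorem. The right-hand side of \eqref{eqMain} is continuous in $\dH F$. So by Lemma~\ref{lemSub} we may assume that $F$ is strongly separated and that \eqref{eqFrostNu} holds with $d=\dH F$. Fix $j$, write $\mu=\mu_j$ and $\alpha=\alpha_j$, and fix $A>\dA K$. Put $\lambda=\min\{1,(1-d)/A\}$.

Choose $x_0$ in the support of $\mu$ and $y_0\in F$. By multiplying $g$ by a non-zero constant and making a linear change of the second variable, we can arrange that $\nabla g(x_0,y_0)=(1,1)$. This replaces $F$ by a dilate, which has the same ratio and the same dimension. The constants $C$ below depend on the choices made so far, but not on $L$.

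Let $L\in\N$. The quantity $-\log\mu(D_{nL}(x))$ is the sum over $k<n$ of the terms
\[
-\log\frac{\mu(D_{(k+1)L}(x))}{\mu(D_{kL}(x))}.
\]
These terms are bounded in $L^2(\mu)$, and the $k$-th one has conditional expectation $H_L(\mu^{x,kL})$ given $D_{kL}(x)$. The strong law for martingale differences and the Frostman condition therefore give
\begin{equation}\label{eqLocalMu}
\liminf_{n\to\infty}\frac1n\sum_{k<n}H_L(\mu^{x,kL})\geq\alpha L\qquad\text{for $\mu$-almost every }x.
\end{equation}
Since $a\notin E$, none of the numbers $-lL\theta$ with $l\in\Z\setminus\{0\}$ lies in $\Theta$. By Lemma~\ref{lemOneScale}(i) and the definition of $\Theta$,
\begin{equation}\label{eqOsc}
\lim_{n\to\infty}\frac1n\sum_{k<n}\Phi_L\big(p_L(\mu^{x,kL}),-kL\theta\big)=0\qquad\text{for $\mu$-almost every }x.
\end{equation}
Combining \eqref{eqLocalMu} and \eqref{eqOsc} with Lemma~\ref{lemOneScale}(ii), we get
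\[
\liminf_{n\to\infty}\frac1n\sum_{k<n}h_k(x)\geq(d+\lambda\alpha)L-C\log(L+1)\qquad\text{for $\mu$-almost every }x.
\]

The function $g(x,y)-x-y$ is $2^{-L}$-Lipschitz on some open square $U$ centred at $(x_0,y_0)$. Extend its restriction to $U$ to a $2^{-L}$-Lipschitz function $\psi$ on $\R^2$, and let $Z$ be as in Lemma~\ref{lemLEA}. The event $\{(X,Y)\in U\}$ has positive probability, and on this event $Z=g(X,Y)$. Thus $\PP(Z\in g(K\times F))>0$, and Lemma~\ref{lemLEA}(ii) yields
\[
\dH g(K\times F)\geq d+\lambda\alpha-\frac{C\log(L+1)}{L}.
\]
Let first $L\to\infty$, then $A\to\dA K$, and finally $j\to\infty$. This gives \eqref{eqMain}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corRes}]
Write $\alpha=\dH K$, $A=\dA K$ and $d=\dH C_a$. If $A=0$, then $\alpha=0$ and $\dH(K+sC_a)=d$, so all the claims hold. Suppose that $A>0$, and apply Theorem~\ref{thmMain} with $g(x,y)=x+sy$. The right-hand side of \eqref{eqMain} equals $\alpha+d$ if $A+d\leq1$, and it equals $\min\{1,\alpha+d\}$ if $A=\alpha$. Together with \eqref{eqUpper}, this proves (i). Since $A\leq1$, the right-hand side of \eqref{eqMain} is always at least $d+(1-d)\alpha$, which proves (ii). The last assertion follows from (i), because $d\leq1/2$ for $a\leq1/4$.
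\end{proof}

\section{Proofs of Theorems~\ref{thmMeasure} and \ref{thmMink} and Proposition~\ref{propExample}}\label{S4}

For Theorem~\ref{thmMeasure} we use the following result of Erd\H os and Kahane, in the form given in \cite[Section 6]{PSS} and \cite[Section 2]{Shmerkin14}.

\begin{thm}[\cite{Erdos,Kahane71}]\label{thmEK}
For $b\in(0,1)$, let $\sigma_b$ be the law of $\sum_{m\geq0}\pm b^m$ with independent fair signs. There is a set $E_0\subset(0,1)$ with $\dH E_0=0$ such that for every $b\notin E_0$ there are $C,\gamma>0$ with $|\widehat{\sigma_b}(\xi)|\leq C|\xi|^{-\gamma}$ for all $\xi\neq0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmMeasure}]
Let $E$ be the union of the set \eqref{eqE} and the set of those $a$ for which $a^N\in E_0$ for some $N\in\N$. Then $\dH E=0$, and $a\notin E$ implies $a^N\notin E$. Let $F$ have ratio $a\notin E$ and satisfy $\dH K+\dH F>1$. By Lemma~\ref{lemSub} we may assume that $F$ is strongly separated, with digit set $T$. Choose $N\geq2$ so that
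\[
\dH K+(1-1/N)\dH F>1.
\]
We have $F=F'+F''$, where
\[
F'=\Big\{\sum_{N\nmid m}\omega_ma^m:\omega_m\in T\Big\},\qquad F''=\Big\{\sum_{N\mid m}\omega_ma^m:\omega_m\in T\Big\}.
\]
The set $F'$ is strongly separated and self-similar, with ratio $a^N$ and $(\#T)^{N-1}$ digits. So it has dimension $(1-1/N)\dH F$. As $\dA K=\dH K$, Theorem~\ref{thmMain} gives $\dH(K+F')=1$.

Using only two of the digits, we see that $F''$ carries an affine image $\sigma$ of $\sigma_{a^N}$. By Theorem~\ref{thmEK}, $|\widehat\sigma(\xi)|\leq C|\xi|^{-\gamma}$ for some $\gamma\in(0,1/2)$. The compact set $K+F'$ has dimension $1$, so it carries a probability measure $\rho$ of finite $(1-2\gamma)$-energy. By \cite[Lemma 12.12]{Mattila},
\[
\int|\widehat{\rho*\sigma}(\xi)|^2\,d\xi\leq C^2\int|\widehat\rho(\xi)|^2|\xi|^{-2\gamma}\,d\xi<\infty.
\]
Hence $\rho*\sigma$ has a density in $L^2$. Since this measure is supported on $K+F$, that set has positive Lebesgue measure.
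\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMink}]
We may assume that $K\subset[0,1)$. For $N\in\N$, pick one point of $K$ from each dyadic interval of length $2^{-N}$ that meets $K$, and take the uniform measure on these points. In this way we obtain integers $N_j\to\infty$ and probability measures $\mu_j$ on $K$ with
\[
H_{N_j}(\mu_j)/N_j\to\dM K.
\]
For $L\in\N$, a monomial $\phi$ on $P_L$ and large $j$, put $n_j=\lfloor N_j/L\rfloor$ and
\[
G_j(\vartheta)=\Big|\frac1{n_j}\sum_{k<n_j}e(k\vartheta)\int\phi\big(p_L(\mu_j^{x,kL})\big)\,d\mu_j(x)\Big|.
\]
By Lemma~\ref{lemArc}, the measures $n_jG_j(\vartheta)^2\,d\vartheta$ on $\T$ have mass at most $1$. After passing to a subsequence in $j$, we may assume that they converge weakly for each of the countably many pairs $(L,\phi)$. If $G_j(\vartheta)\geq\varepsilon$ for infinitely many $j$, then Lemma~\ref{lemArc} shows that the limit measure has an atom at $\vartheta$. So there is a countable set $\Theta\subset\R$ such that $G_j(\vartheta)\to0$ for all $\vartheta\notin\Theta$ and all $(L,\phi)$. Define $E$ from this set $\Theta$ by \eqref{eqE}. It is countable.

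Let $F$ have ratio $a\notin E$. As before, we may assume that \eqref{eqFrostNu} holds with $d=\dH F$. Fix $A>\dA K$, put $\lambda=\min\{1,(1-d)/A\}$, and fix $L$. The chain rule gives
\[
\sum_{k<n_j}\int H_L(\mu_j^{x,kL})\,d\mu_j(x)=H_{n_jL}(\mu_j)\geq H_{N_j}(\mu_j)-L.
\]
Now integrate the inequality of Lemma~\ref{lemOneScale}(ii) against $\mu_j$ and sum over $k<n_j$. By the choice of $E$, the terms involving $\Phi_L$ contribute $o(n_j)$ as $j\to\infty$. Lemma~\ref{lemLEA}(i), with $\psi=0$, then yields
\[
\liminf_{j\to\infty}\frac{H_{n_jL}(\mu_j*\nu)}{n_jL}\geq d+\lambda\,\dM K-\frac{C\log(L+1)}L.
\]
The left-hand side is at most $\dM(K+F)$, because $\mu_j*\nu$ is supported on $K+F$. Letting $L\to\infty$ and $A\to\dA K$ proves the inequality in the theorem. The last assertion follows from it and the bound $\dM(K+sC_a)\leq\dM K+\dH C_a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propExample}]
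Let $J=[1/5,1/4]$. We take
\[
K=\Big\{\sum_{k=0}^\infty\omega_k\ell_k:\omega_k\in\{0,1\}\Big\},
\]
where $\ell_0=1$ and $\ell_{k+1}/\ell_k\in J$ for all $k$. Prescribing $\omega_0,\ldots,\omega_{k-1}$ divides $K$ into $2^k$ pieces. These have diameter at most $\frac43\ell_k$, and they are at least $\ell_k$ apart. Since $5^{-n}\leq\ell_{k+n}/\ell_k\leq4^{-n}$, counting pieces gives $\dA K\leq1/2$, and the mass distribution principle gives $\dH K\geq1/\log5$.

Let $(b_i)$ be a sequence in $J$ all of whose tails are dense in $J$. We choose the numbers $\ell_k$ in stages, so that for each $i$ there are $k_i,m_i\geq0$ and $n_i\geq i(k_i+m_i+1)$ with
\begin{equation}\label{eqBlock}
\ell_{k_i+n}=(1-b_i)b_i^{m_i+n}\qquad\text{for }0\leq n\leq n_i.
\end{equation}
This can be done for the following reason. Once $\ell_k$ is fixed, $\ell_{k+8}$ may be any point of $[5^{-8}\ell_k,4^{-8}\ell_k]$. As $(5/4)^8>5$, this interval contains a number of the form $(1-b_i)b_i^m$ with $m\geq0$.

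By \eqref{eqBlock}, the series defining $K$ and $C_{b_i}$ have $n_i$ consecutive terms in common, and each common term appears in the sum of the two series with coefficient $0$, $1$ or $2$. The terms that come after them add up to at most $\frac73b_i^{n_i}$. Thus $K+C_{b_i}$ is covered by $2^{k_i+m_i}3^{n_i}$ intervals of length $\frac73b_i^{n_i}$. The set $C_a$ depends continuously on $a$ in the Hausdorff metric. So for all $a$ in some open neighbourhood $U_i$ of $b_i$, the set $K+C_a$ is covered by the same number of intervals of length $5b_i^{n_i}$.

The points of $J$ that lie in infinitely many $U_i$ form a dense $G_\delta$ subset of $J$. For every such point $a$,
\[
\dH(K+C_a)\leq\frac{\log3}{\log4}<\frac2{\log5}\leq\dH K+\dH C_a,
\]
and so $a\in\Res(K)$. Finally, a residual subset of an interval has packing dimension $1$.
\end{proof}

\end{document}
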